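\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}

\title[A short proof of the Falc\'o--Grosse-Erdmann theorem]{A short proof of the Falc\'o--Grosse-Erdmann theorem on algebras of $\mathcal A$-hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Falc\'o and Grosse-Erdmann characterized the finitely invariant Furstenberg families $\A$ for which the Rolewicz operator $\lambda B$ on $\ell_p$ or $c_0$ has an algebra of $\A$-hypercyclic vectors under coordinatewise multiplication. We give a short, self-contained proof. For necessity, we encode the index of each return set in the ratios of consecutive coordinates. For sufficiency, we reduce to a linear problem, which one estimate solves: finding a common $\A$-hypercyclic vector for the operators $\lambda^{1/m}B$. The same argument shows that the algebra can be taken dense and free on infinitely many generators.
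\end{abstract}

\maketitle

\section{The theorem}

Let $X$ be one of the complex spaces $\ell_p$, $1\le p<\infty$, or $c_0$, with coordinates indexed by $\N_0$. It is a Banach algebra under coordinatewise multiplication. The backward and forward shifts are
\[
Bx=(x(1),x(2),\dots),\qquad Fx=(0,x(0),x(1),\dots).
\]
Fix $\lambda\in\C$ with $r:=|\lambda|>1$. Fix also a logarithm of $\lambda$, and use it to define $\lambda^s$ for real $s$.

A \emph{Furstenberg family} is a non-empty family $\A$ of non-empty subsets of $\N_0$ that is closed under taking supersets. It is \emph{finitely invariant} if $A\setminus[0,N]\in\A$ for all $A\in\A$ and $N\ge0$. In that case all its members are infinite. A vector $x$ is \emph{$\A$-hypercyclic} for an operator $T$ if $\{n\ge 0:T^nx\in U\}\in\A$ for every non-empty open set $U$. An \emph{$\A$-hypercyclic algebra} is a non-zero subalgebra whose non-zero elements are all $\A$-hypercyclic.

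\begin{theorem}\label{main}
For a finitely invariant Furstenberg family $\A$, the following are equivalent.
\begin{enumerate}
\item[(i)] The operator $\lambda B$ has an $\A$-hypercyclic algebra in $X$.
\item[(ii)] There are pairwise disjoint sets $A(l,m)\in\A$, $l,m\ge1$, such that, whenever $n\in A(l,m)$, $n'\in A(l',m')$ and $n'>n$,
\begin{equation}\label{sep}
n'\ge n+l\qquad\text{and}\qquad n'\frac{m}{m'}\ge n+l+l'.
\end{equation}
\item[(iii)] Some $x\in X$ is $\A$-hypercyclic for all the operators $\lambda^{1/m}B$, $m\ge1$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
The equivalence (i)$\Leftrightarrow$(ii) is the main theorem of Falc\'o and Grosse-Erdmann \cite[Theorem 2.4]{FG}. Theirs is the only proof I know of. They also showed that $\lambda B$ has no frequently hypercyclic algebra, but has an $\A$-hypercyclic algebra when $\A$ consists of the sets of positive lower logarithmic density.

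Bayart, Costa J\'unior and Papathanasiou \cite{BCP} used Baire arguments to obtain dense, infinitely generated hypercyclic algebras, as well as upper frequently hypercyclic algebras, for a class of weighted shifts that includes $\lambda B$. Their hypotheses involve $m$-th roots of the weights. Charpentier, Ernst, Mestiri and Mouze \cite{CEMM} determined which sets of multiples of $B$ on $\ell_2$ have a common frequently hypercyclic vector. These results concern particular families $\A$. For general $\A$, the link between $\A$-hypercyclicity and sequences of separated sets in $\A$ is due to B\`es, Menet, Peris and Puig \cite{BMPP}.

\subsection*{What is new}
The main contribution is the proof in Section~\ref{proof}, which uses no result from the literature. It simplifies both directions of the original.

\emph{Necessity.} In \cite{FG}, the second inequality in \eqref{sep} comes from targets with one large coordinate followed by small ones. We keep this idea. The first inequality and the disjointness are obtained there from further estimates, a truncation of the return sets, and case distinctions on $m,m',l,l'$. We replace all of this by one observation: the targets can be chosen so that $(l,m)$ can be read off from the ratio $|x(j+1)/x(j)|$ at each of the $l$ positions following a return time.

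\emph{Sufficiency.} As in \cite{FG}, and as is usual since \cite{BG}, the vector is a sum of shifted blocks. In \cite{FG} the blocks are roots of the targets, and every power of the sum is estimated. This takes norm bounds for fractional powers (by H\"older's inequality for $\ell_p$), a reindexing and truncation of the sets, and a triple sum split according to the exponent. Passing through the linear statement (iii) removes these steps. One comparison with $\sum_q q r^{-q}$ gives both convergence and approximation, in all the spaces at once. The step from (iii) to (i) is a continuity argument. Like \cite[Proposition 2.1]{FG}, which it replaces, it rests on the dominance of the term of lowest degree.

Condition (iii) and the strengthening in Corollary~\ref{free} also appear to be new for general $\A$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{(i)$\Rightarrow$(ii)}
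Take $x\neq0$ in the algebra. Each power $x^m$ is non-zero, hence $\A$-hypercyclic. Given $l,m\ge1$, put $k=2^l3^m$, and let $U(l,m)$ be the open set of all $y\in X$ with
\[
|y(0)|>r^{lm},\qquad \sup_{j\ge1}|y(j)|<r^{-lm},
\]
\[
k^m|y(j)|<|y(j+1)|<(k+1)^m|y(j)|\qquad(1\le j\le l).
\]
It is non-empty: take $y(0)$ large, $y(j)=\delta(k+\frac12)^{mj}$ for $1\le j\le l+1$ with $\delta>0$ small, and all other coordinates zero. Hence
\[
A(l,m):=\{n\ge0:(\lambda B)^nx^m\in U(l,m)\}\in\A.
\]
The $j$-th coordinate of $(\lambda B)^nx^m$ is $\lambda^nx(n+j)^m$. So every $n\in A(l,m)$ satisfies
\begin{gather}
|x(n)|>r^{\,l-n/m},\qquad |x(j)|<r^{-l-n/m}\quad(j>n),\label{size}\\
\bigl\lfloor\, |x(j+1)/x(j)|\,\bigr\rfloor=2^l3^m\qquad(n<j\le n+l).\label{label}
\end{gather}

Let $n\in A(l,m)$ and $n'\in A(l',m')$. If $n<n'$, then \eqref{size} gives
\[
r^{\,l'-n'/m'}<|x(n')|<r^{-l-n/m}.
\]
Thus $n'm/m'>n+m(l+l')$, which implies the second inequality in \eqref{sep}.

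If $n\le n'<n+l$, then \eqref{label} with $j=n'+1$ applies to both $n$ and $n'$, so $(l,m)=(l',m')$. Taking $n=n'$ shows that the sets are pairwise disjoint. Moreover, $n<n'<n+l$ is impossible, because for $m=m'$ the second inequality reads $n'\ge n+l+l'$. This proves the first inequality.

\subsection*{(ii)$\Rightarrow$(iii)}
Choose a dense sequence $(y_l)_{l\ge1}$ in $X$ such that
\begin{equation}\label{targets}
\operatorname{supp}y_l\subset[0,l)\qquad\text{and}\qquad\|y_l\|\le l.
\end{equation}
(Take any dense sequence of finitely supported vectors, and insert enough zero vectors before each term.) List the elements of the sets $A(l,m)$ with $l\ge m$ as $n_1<n_2<\cdots$. Define $l_i,m_i$ by $n_i\in A(l_i,m_i)$, and put $s_i=n_i/m_i$. The second inequality in \eqref{sep} gives
\[
s_j-s_i\ge\frac{l_i+l_j}{m_i}\ge1\qquad(j>i).
\]
So, for fixed $i$, the integers $q_j=\lceil s_j-s_i\rceil$, $j>i$, are distinct, and both $l_i$ and $l_j$ are at most $m_iq_j$. Therefore
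\begin{equation}\label{tail}
\sum_{j>i}l_j\,r^{s_i-s_j}\le\varepsilon(l_i,m_i),\qquad\text{where}\quad
\varepsilon(l,m):=m\sum_{q\in\N,\ q\ge l/m}q\,r^{1-q}.
\end{equation}
By \eqref{tail} with $i=1$, the series
\begin{equation}\label{vector}
x=\sum_{j\ge1}\lambda^{-s_j}F^{n_j}y_{l_j}
\end{equation}
converges absolutely. Apply $(\lambda^{1/m_i}B)^{n_i}=\lambda^{s_i}B^{n_i}$ to it. The terms with $j<i$ vanish, since $n_j+l_j\le n_i$. The term with $j=i$ becomes $y_{l_i}$. The norm of the rest is bounded by \eqref{tail}. Hence
\[
\|(\lambda^{1/m}B)^nx-y_l\|\le\varepsilon(l,m)\qquad(n\in A(l,m),\ l\ge m).
\]

Fix $m$ and a non-empty open set $U$. We have $\varepsilon(l,m)\to0$ as $l\to\infty$, and every tail of $(y_l)$ is dense. So, for some $l\ge m$, the closed ball with centre $y_l$ and radius $\varepsilon(l,m)$ lies in $U$. Then $\{n:(\lambda^{1/m}B)^nx\in U\}$ contains $A(l,m)$, and so belongs to $\A$.

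\subsection*{(iii)$\Rightarrow$(i)}
Let $x$ be as in (iii). It suffices to show that $P(x)$ is $\A$-hypercyclic for $\lambda B$ whenever $P(z)=\sum_{\nu=m}^Mc_\nu z^\nu$ with $m\ge1$ and $c_m\ne0$. Since $B$ is multiplicative,
\begin{equation}\label{scale}
(\lambda B)^nP(x)=\Phi\bigl(\lambda^{-n/m},(\lambda^{1/m}B)^nx\bigr),
\qquad\text{where}\quad\Phi(t,v):=\sum_{\nu=m}^Mt^{\nu-m}c_\nu v^\nu .
\end{equation}
The map $\Phi:\C\times X\to X$ is continuous, and every finitely supported vector has the form $\Phi(0,v)=c_mv^m$. So, given a non-empty open set $U$, there are $\delta>0$ and a non-empty open set $V$ such that $\Phi(t,v)\in U$ for $|t|<\delta$ and $v\in V$. As $\lambda^{-n/m}\to0$, the set $\{n:(\lambda B)^nP(x)\in U\}$ contains all but finitely many elements of $\{n:(\lambda^{1/m}B)^nx\in V\}\in\A$. By finite invariance, it belongs to $\A$. \qed

\section{Complements}

The proof of Theorem~\ref{main} is complete. We now record a stronger conclusion that it gives, and recover the two applications to densities in \cite{FG}.

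\begin{corollary}\label{free}
If the conditions of Theorem~\ref{main} hold, then $\lambda B$ has a dense $\A$-hypercyclic algebra generated by an algebraically independent sequence $(x_a)_{a\ge1}$.
\end{corollary}

\begin{proof}
Choose a dense sequence of points $(y_{l,1},y_{l,2},\dots)$, $l\ge1$, in the product space $X^{\N}$ such that each $y_{l,a}$ satisfies \eqref{targets}. To do so, start from a dense sequence of points with finitely many non-zero components, all finitely supported, and insert zeros as before. Define $x_a$ by \eqref{vector}, using $(y_{l,a})_l$ in place of $(y_l)_l$. The proof of (ii)$\Rightarrow$(iii) shows that, for all $d$ and $m$, the tuple $(x_1,\dots,x_d)$ is $\A$-hypercyclic for $\lambda^{1/m}B$ acting componentwise on $X^d$.

Adding a finitely supported vector to each $x_a$ changes only finitely many points of each of these orbits. We may therefore assume that $\{x_a:a\ge1\}$ is dense in $X$.

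Let $P=P_m+\dots+P_M$ be a polynomial in $d$ variables, where $P_\nu$ is homogeneous of degree $\nu$, $m\ge1$ and $P_m\ne0$. Then \eqref{scale} holds with $x=(x_1,\dots,x_d)$ and $\Phi(t,v)=\sum_\nu t^{\nu-m}P_\nu(v)$, $v\in X^d$. Choose $\zeta\in\C^d$ with $P_m(\zeta)=1$. Since $\Phi(0,(\zeta_1w,\dots,\zeta_dw))=w^m$ for $w\in X$, every finitely supported vector is again a value of $\Phi(0,\cdot)$. The proof of (iii)$\Rightarrow$(i) now shows that $P(x_1,\dots,x_d)$ is $\A$-hypercyclic for $\lambda B$. In particular it is non-zero, which gives algebraic independence.
\end{proof}

The lower density and the lower logarithmic density of $A\subset\N_0$ are, respectively,
\[
\liminf_{N\to\infty}\frac{\#(A\cap[0,N])}{N+1}
\qquad\text{and}\qquad
\liminf_{N\to\infty}\frac1{\log N}\sum_{n\in A,\ 1\le n\le N}\frac1n .
\]
For each of them, the sets of positive density form a finitely invariant Furstenberg family. The first family defines frequent hypercyclicity.

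\begin{corollary}[{see \cite[Corollaries 1.3 and 2.5]{FG}}]
The conditions of Theorem~\ref{main} fail for the sets of positive lower density. They hold for the sets of positive lower logarithmic density.
\end{corollary}

\begin{proof}
Suppose that (ii) holds, and let $m\ge2$ and $n'\in A(1,m)$. By \eqref{sep}, every $n\in A(1,1)\cap[0,n']$ is less than $n'/m$. Since $A(1,m)$ is infinite, $A(1,1)$ has lower density at most $1/m$. As $m$ is arbitrary, this lower density is zero.

For the second claim we use a variant of the construction in \cite{FG}. Put $N_q=2^{4^q}$ and $J_q=[N_q,N_q^2]$ for $q\ge1$. Let $Q(l,m)$ be the set of positive odd multiples of $2^k$, where $k=2^l3^m$. Let $A(l,m)$ consist of the multiples of $2l$ in the intervals $J_q$, $q\in Q(l,m)$. These sets are pairwise disjoint.

Take $n\in A(l,m)$ and $n'\in A(l',m')\cap J_q$ with $n<n'$. If $n\in J_q$, then $(l,m)=(l',m')$ and $n'\ge n+2l$, so \eqref{sep} holds. Otherwise $n\le N_{q-1}^2=\sqrt{N_q}$. Since $l,l',m'\le q$ and $\sqrt{N_q}\ge2q$, we get
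\[
n'/m'\ge N_q/q\ge2\sqrt{N_q}\ge n+l+l',
\]
and \eqref{sep} holds again.

Finally, $Q(l,m)$ is an arithmetic progression with difference $D=2^{k+1}$. For large $N$, choose $q\in Q(l,m)$ with $N_q^2\le N<N_{q+D}^2$. The sum of $1/n$ over $A(l,m)\cap J_q$ is $(\log N_q)/(2l)+O(1)$, while $\log N\le2\cdot4^D\log N_q$. So $A(l,m)$ has lower logarithmic density at least $1/(4^{D+1}l)>0$.
\end{proof}

\end{document}
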